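# The sharp optimality gap of topology-aware shared-cache coded caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parrinello, Bazco-Nogueras and Elia proved that $e_{t+1}(\mathbf L)/e_t(\mathbf L)$ is the optimal delivery time of a shared-cache network with optimized cache sizes, provided that the placement is both uncoded and regular. We remove both assumptions. Their scheme is within a factor of 2 of the information-theoretic optimum for every topology, every memory budget and every library size in their model. The constant 2 is best possible: a new irregular uncoded scheme beats theirs by factors approaching 2, and by more than 1.43 at integer budgets. We also prove that their formula is asymptotically exact over all uncoded placements when an explicit parameter is large. For arbitrary prescribed cache sizes, we reduce the known gap of 12 to $5/2$.

## 1. Model and results

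A server holds $N$ independent uniform files $W_1,\dots,W_N$ of $F$ bits each. There are $\Lambda$ caches. Cache $i$ serves $L_i\ge1$ users, and $K=\sum_iL_i\le N$, as in [1]. Before the demands are known, cache $i$ stores a function $Z_i$ of the library. Each user then requests one file and decodes it from its cache and a common broadcast.

A pair $(\gamma,T)$ with $\gamma\in[0,1]^\Lambda$ is *achievable* if there are codes with $F\to\infty$ in which cache $i$ holds at most $(\gamma_iN+o(1))F$ bits and, for every demand, the broadcast has at most $(T+o(1))F$ bits and the error probability vanishes. Let $T^*_\gamma$ be the infimum of such $T$, and put
$$T^*(t)=\inf\Big\{T^*_\gamma:\ \sum_i\gamma_i\le t\Big\}.$$
Let $T^*_{\rm u}(t)$ be the same optimum restricted to *uncoded* placement, where caches store library bits verbatim. For integer $t$, let $T^*_{\rm reg}(t)$ be the optimum over *regular* uncoded placements, which store each bit in exactly $t$ caches.

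Write $e_k$ for the elementary symmetric polynomials, with $e_0=1$ and $e_{\Lambda+1}=0$. For $x\in(0,\infty)^\Lambda$ define
$$r_k(x)=\frac{e_{k+1}(x)}{e_k(x)},\qquad r(k+\theta;x)=(1-\theta)r_k(x)+\theta r_{k+1}(x)\quad(0\le\theta\le1).$$
Set $r(t;x)=0$ for $t\ge\Lambda$, and abbreviate $r(t)=r(t;\mathbf L)$. By Newton's inequalities, $r$ is nonincreasing in $t$.

### Previous results

The main result of Parrinello, Bazco-Nogueras and Elia [1, Lemma 1 and Theorems 2–3] is
$$T^*_{\rm u}(t)\le r(t)\quad\text{for all }t,\qquad T^*_{\rm reg}(t)=r(t)\quad\text{for integer }t.\tag{1}$$

For uncoded placement without regularity, [1] gives a lower bound and shows that it is tight under an additional convexity hypothesis. Parrinello and Elia [2] had obtained a gap growing linearly in $t$.

For unrestricted placement, the closest results concern one user per cache.

- With equal cache sizes, Yu, Maddah-Ali and Avestimehr [3] proved a gap of $2.00884$, and of $2$ when $N\ge K(K+1)/2$.
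- With arbitrary prescribed sizes, Wang, Li, Tian and Liu [4, Theorem 4] obtained a gap of $12$.

To my knowledge, no gap independent of $\mathbf L$ and $t$ had been proved for $r(t)$, and it was unknown whether regularity could be dropped from (1).

### New results

**Theorem 1 (unrestricted placement).** For all $\mathbf L$, all $N\ge K$ and all real $t\in[0,\Lambda]$,
$$\tfrac12\,r(t)\le T^*(t)\le T^*_{\rm u}(t)\le r(t).$$

**Theorem 2 (sharpness).**

(a) The constant in Theorem 1 is best possible, even for uncoded placement:
$$\sup_{\mathbf L,\,N\ge K,\,t<\Lambda}\frac{r(t)}{T^*(t)}=\sup_{\mathbf L,\,N\ge K,\,t<\Lambda}\frac{r(t)}{T^*_{\rm u}(t)}=2.$$

(b) Regularity cannot be dropped from the equality in (1). For 24 caches with 12 users each and one cache with one user,
$$T^*_{\rm u}(23)\le\tfrac34<\tfrac{36}{47}=T^*_{\rm reg}(23).$$
There are instances with integer $t$ and $T^*_{\rm reg}(t)>1.43\,T^*_{\rm u}(t)$.

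The next theorem limits what irregular uncoded placement can gain. Its memory overhead $c_\varepsilon$ does not depend on the network.

**Theorem 3 (asymptotic exactness without regularity).** Let $0<\varepsilon\le1$, $c_\varepsilon=\varepsilon^{-1}\ln(4/\varepsilon)$ and $t<\Lambda$. Put
$$\nu=\sum_i\frac{L_i\,r(t)}{(L_i+r(t))^2}.$$
Then
$$(1+\varepsilon)\,T^*_{\rm u}(t)\ge\max\big\{r(t+c_\varepsilon),\ (1-c_\varepsilon/\nu)\,r(t)\big\}.$$
In particular, $T^*_{\rm u}(t)=\big(1-O(\sqrt{(\ln\nu)/\nu})\big)\,r(t)$ as $\nu\to\infty$, with an absolute implied constant.

For prescribed sizes, let
$$q_A=\prod_{i\in A}\gamma_i\prod_{i\notin A}(1-\gamma_i),\qquad T_{\rm ind}=\sum_{\emptyset\ne Q\subseteq[\Lambda]}\ \max_{i\in Q}L_i\,q_{Q\setminus\{i\}}.$$
When all $L_i=1$, this is the load of the decentralized scheme of [4].

**Theorem 4 (prescribed cache sizes).** For all $\mathbf L$, $\gamma$ and $N\ge K$,
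$$T^*_\gamma\le T_{\rm ind}\le\min\Big\{\frac52,\ 2+\frac{3T_{\rm ind}}{2N}\Big\}\,T^*_\gamma.$$
Over all $\mathbf L$ and $\gamma$, the limiting constant 2 as $N\to\infty$ is best possible for $T_{\rm ind}$.

We do not determine $T^*(t)$ or $T^*_{\rm u}(t)$ exactly for every instance. When $t$ is restricted to integers, our results place the worst ratio between $1.43$ and $2$.

## 2. A chain inequality

Normalize by $x_i=L_i/N$ and $\tau=T/N$.

**Lemma 1.** Let $(\gamma,T)$ be achievable. Let $i_1,\dots,i_s$ be distinct caches, and let $0=a_0\le\dots\le a_s<1$ be real numbers with increments $a_j-a_{j-1}\le x_{i_j}$. Then
$$\tau\ge a_s-\sum_{j=1}^s\gamma_{i_j}\frac{a_s-a_{j-1}}{1-a_{j-1}}.\tag{2}$$

The first step below is the entropy argument of [5, 6], applied to several requests per cache. The second step extends it to real increments.

*Proof.* Relabel so that $i_j=j$, and put $X_j=x_1+\dots+x_j$.

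*Step 1: full increments.* Order the files by a uniformly random permutation $\pi$. Let the users of caches $1,\dots,s$ request consecutive disjoint blocks $U_1,\dots,U_s$ of files in this order. For fixed $\pi$, let $Y$ be the broadcast. The chain rule and Fano's inequality give
$$H(Y)\ge\sum_jI(Y;U_j\mid Z_{\le j},U_{<j})\ge\sum_jH(U_j\mid Z_{\le j},U_{<j})-o(F).\tag{3}$$

For $0\le\ell\le N$, define
$$h_j(\ell)=\frac1{NF}\,\mathbb E_\pi H(Z_{\le j}\mid W_{\pi(1)},\dots,W_{\pi(\ell)}).$$
Since the files are independent,
$$NF\,\big(h_j(\ell)-h_j(\ell+1)\big)=\mathbb E_\pi I(W_{\pi(\ell+1)};Z_{\le j},W_{\pi(1)},\dots,W_{\pi(\ell)}).$$
By symmetry this is nondecreasing in $\ell$. So $h_j$ is concave and nonnegative.

Put $u_j=h_j(NX_{j-1})$, $v_j=h_j(NX_j)$, $v_0=0$ and $\delta_j=u_j-v_{j-1}$. The cache constraint gives $\delta_j\le\gamma_j+o(1)$. Concavity gives
$$v_j\ge(v_{j-1}+\delta_j)\frac{1-X_j}{1-X_{j-1}},\qquad\text{hence by induction}\qquad v_s\ge\sum_j\delta_j\frac{1-X_s}{1-X_{j-1}}.$$
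Averaging (3) over $\pi$ yields
$$\tau+o(1)\ge X_s-\sum_j(u_j-v_j)=X_s-\sum_j\delta_j+v_s\ge X_s-\sum_j\delta_j\frac{X_s-X_{j-1}}{1-X_{j-1}}.$$
This proves (2) for $a_j=X_j$, including the case $X_s=1$.

*Step 2: real increments.* Put $\xi(a)=a/(1-a)$ and $g_j=1-\tau-\gamma_1-\dots-\gamma_j$. For $a_s<1$, inequality (2) is equivalent to
$$\tau\ge\sum_{j=1}^s\big(\xi(a_j)-\xi(a_{j-1})\big)g_j.\tag{4}$$
To see this, write the right side as $(1-\tau)\xi(a_s)-\sum_j\gamma_j(\xi(a_s)-\xi(a_{j-1}))$ and multiply by $1-a_s$.

The $g_j$ are nonincreasing. Let $g_1,\dots,g_k$ be the positive ones. If $k=0$, then (4) is trivial. Otherwise $X_k<1$, since Step 1 with $X_k=1$ would give $g_k\le0$.

The function $\xi$ is increasing and convex, and $a_{j-1}\le X_{j-1}$. Hence the right side of (4) is at most
$$\sum_{j\le k}\big(\xi(X_j)-\xi(X_{j-1})\big)g_j.$$
This is at most $\tau$ by Step 1 for the first $k$ caches. ∎

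Call $(x,\gamma,\tau)$ *admissible* if $x_i>0$, $\sum_ix_i<1$, $0<\gamma_i<1$, and all inequalities (2) hold. If $(\gamma,T)$ is achievable and $0<\varepsilon<1$, then
$$\big((1-\varepsilon)\mathbf L/N,\ \ (1-\varepsilon)\gamma+\tfrac\varepsilon2\mathbf 1,\ \ (1-\varepsilon)T/N+\varepsilon\big)$$
is admissible, because the right side of (2) is affine in $\gamma$ and at most 1. Both $r(\sum_i\gamma_i;\mathbf L)$ and $T_{\rm ind}$ are continuous in $(\mathbf L,\gamma)$ and homogeneous of degree one in $\mathbf L$. It therefore suffices to prove the converses in Theorems 1 and 4 for admissible triples.

## 3. A threshold form of the converse

Write $z_+=\max(z,0)$, and define
$$\rho_i=\frac{x_i(1-\gamma_i)}{\gamma_i},\qquad D(\rho)=\sum_i\gamma_i(\rho_i-\rho)_+,\qquad \sigma(\rho)=\frac{2\rho}{2+\rho}.$$
We will repeatedly use the identity $\rho-\sigma=\sigma\rho/2$.

**Lemma 2.** For every admissible triple there is $\rho>0$ such that $\sigma=\sigma(\rho)<1$ and
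$$2\tau\ge D(\rho)+\sigma\Big(1-\frac\mu2\Big),\qquad\text{where }\mu=\min\Big\{\tau,\frac{\rho}{1+\rho}\Big\}.\tag{5}$$

*Proof.* Sort so that $\rho_1\ge\dots\ge\rho_\Lambda$, and put $X_j=x_1+\dots+x_j$. Let $k$ be the largest index with $X_k\le\sigma(\rho_k)$, or $k=0$ if there is none. Put $X=X_k$ and $h=k+1$. Choose $\rho$ as follows.

- **Case A:** $k=\Lambda$ or $\sigma(\rho_h)\le X$. Choose $\rho$ with $\sigma=X$.
- **Case B:** otherwise. Choose $\rho=\rho_h$. Then $X<\sigma<X+x_h$.

In both cases $X\le\sigma<1$. Moreover, $\rho_i\ge\rho$ for $i\le k$ and $\rho_i\le\rho$ for $i>k$. Thus
$$D:=D(\rho)=X-\sum_{i\le k}\gamma_i(x_i+\rho).\tag{6}$$
We also have
$$\frac{\sigma+x_i}{1-(X-x_i)/2}\le x_i+\rho.\tag{7}$$
Indeed, $X\le\sigma$, and $(x_i+\rho)\big(1-\frac{\sigma-x_i}2\big)=\sigma+x_i+\frac{x_i(\rho-\sigma+x_i)}2\ge\sigma+x_i$.

*Chains with $h$ last.* Apply (2) to caches $1,\dots,k$ with full increments, followed by $h$ with increment $y\in[0,x_h]$. In Case A, omit $h$ and all terms containing $y$. Apply (2) again with $1,\dots,k$ reversed, and add the two inequalities.

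The coefficient of $-\gamma_i$ in either chain is $(X+y-a)/(1-a)$, where $a$ is the total increment preceding $i$. This is concave in $a$. The two values of $a$ are $X_{i-1}$ and $X-X_i$, with mean $(X-x_i)/2$. Therefore
$$2\tau\ge2X+2y\Big(1-\frac{\gamma_h}{1-X}\Big)-\sum_{i\le k}\gamma_ic_i(y),\qquad c_i(y)=\frac{X+x_i+2y}{1-(X-x_i)/2}.\tag{8}$$
In Case A, (6)–(8) give $2\tau\ge D+\sigma$, which implies (5). Assume Case B from now on.

*Chains with $h$ first.* Give $h$ increment $x_h$. Follow it by $1,\dots,k$, in either direction, with increments $(1-x_h)x_i$. The factor $1-x_h$ cancels from the coefficient of $\gamma_i$ for $i\le k$. So these coefficients are the same as above with $y=0$.

The other terms in each chain sum to
$$(1-\gamma_h)\big(x_h+(1-x_h)X\big)=X+\gamma_hE,\qquad E=(1-X)\rho-X,$$
where we used $x_h(1-\gamma_h)=\gamma_h\rho$. Add the two chains. Taking the better of the result and (8) with $y=0$ gives
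$$2\tau\ge2X+2\gamma_hE_+-\sum_{i\le k}\gamma_ic_i(0).\tag{9}$$

*Combining the chains.* Average (9) with (8) for $y=\sigma-X$. By (6) and (7),
$$2\tau\ge D+\sigma-\gamma_h\Big(\frac{\sigma-X}{1-X}-E_+\Big).$$
Since $0\le\frac{1-\sigma}{1-X}\le1$, the bracket is at most
$$\frac{\sigma-X}{1-X}-E\,\frac{1-\sigma}{1-X}=\sigma-\rho(1-\sigma)=\frac{\sigma\rho}2.$$
Thus $2\tau\ge D+\sigma(1-\gamma_h\rho/2)$.

Finally, $\gamma_h\rho=x_h(1-\gamma_h)\le\tau$ by (2) for the single cache $h$. Also $\gamma_h\rho=\rho x_h/(\rho+x_h)\le\rho/(1+\rho)$. Hence $\gamma_h\rho\le\mu$. ∎

## 4. A linear majorant for $r$

We use the Marcus–Lopes theorem [7]: for $0\le k<\Lambda$, the function $e_{k+1}/e_k$ is concave on $(0,\infty)^\Lambda$. Being concave and nonnegative on this orthant, it is also nondecreasing in each coordinate.

Let $f(z)=z/(1-z/2)^2$.

**Lemma 3.** Let $\gamma\in(0,1)^\Lambda$ and $t=\sum_i\gamma_i$. There are numbers $z_i\in[0,1-\gamma_i]$ such that
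$$r(t;x)\le\sum_iz_ix_i\quad\text{for all }x\in(0,\infty)^\Lambda,\qquad\text{and}\qquad\sum_i\frac{\gamma_i}{1-\gamma_i}f(z_i)\le1.\tag{10}$$

*Proof.* Write $t=k+\theta$ with $k=\lfloor t\rfloor$. We first find a fictitious topology $y$ for which the scheme of [1] uses exactly the cache sizes $\gamma$. This is the standard maximum-entropy fitting argument; compare [8].

For $\eta\in\mathbb R^\Lambda$, put $y_i=\exp(\eta_i)$ and
$$\Psi(\eta)=(1-\theta)\ln e_k(y)+\theta\ln e_{k+1}(y)-\langle\gamma,\eta\rangle.$$
Since $\ln e_j(y)$ is at least the sum of the $j$ largest $\eta_i$,
$$\Psi(\eta)\ge\max\Big\{\langle\gamma'-\gamma,\eta\rangle:\ \gamma'\in[0,1]^\Lambda,\ \sum_i\gamma_i'=t\Big\}\ge\delta\,(\max\eta-\min\eta),$$
where $\delta=\min_i\min(\gamma_i,1-\gamma_i)>0$. Also $\Psi$ is unchanged when a constant is added to all coordinates. Hence it attains its minimum. Fix a minimizing $y$.

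Put $R_0=r(t;y)>0$, and let $z$ be the gradient of $r(t;\cdot)$ at $y$. Concavity and homogeneity give
$$r(t;x)\le\sum_iz_ix_i,\qquad \sum_iz_iy_i=R_0.\tag{11}$$

Fix $i$. Put $p_j=y_i\,\partial_ie_j(y)/e_j(y)$ for $0\le j\le\Lambda$, and $p_{\Lambda+1}=1$. Stationarity of $\Psi$ says that
$$\gamma_i=(1-\theta)p_k+\theta p_{k+1}.$$
The identity $e_j-y_i\partial_ie_j=\partial_ie_{j+1}$ and logarithmic differentiation give
$$y_i(1-p_j)=r_j(y)\,p_{j+1},\qquad y_i\,\partial_ir_j(y)=r_j(y)\,(p_{j+1}-p_j).$$
Both are trivial for $j=\Lambda$. Monotonicity of $r_j$ shows that $p_j\le p_{j+1}$.

Let $A=(1-\theta)r_k(y)/y_i$ and $B=\theta r_{k+1}(y)/y_i$. Then $1-\gamma_i=Ap_{k+1}+Bp_{k+2}$, and $z_i=z'+z''$ with
$$z'=A(p_{k+1}-p_k),\qquad z''=B(p_{k+2}-p_{k+1}).$$
In particular, $0\le z_i\le1-\gamma_i$.

Since $Ap_{k+1}=(1-\theta)(1-p_k)\le1-\theta$, we have
$$\frac{\gamma_i}{p_{k+1}}=1-\frac{(1-\theta)(p_{k+1}-p_k)}{p_{k+1}}\le1-z'.$$
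We also have
$$\frac{(A+B)p_{k+1}}{1-\gamma_i}=1-\frac{z''}{1-\gamma_i}\le1-z''.$$
Multiply these inequalities and use $A+B=R_0/y_i$:
$$\frac{\gamma_i}{1-\gamma_i}\cdot\frac{R_0}{y_i}\le(1-z')(1-z'')\le(1-z_i/2)^2.$$
Thus $\frac{\gamma_i}{1-\gamma_i}f(z_i)\le z_iy_i/R_0$. Summing over $i$ and using (11) proves (10). ∎

## 5. Proof of Theorem 1

By (1), only the lower bound needs proof. Let $(x,\gamma,\tau)$ be admissible. Since $r$ is nonincreasing in $t$, it suffices to show that $r(t;x)\le2\tau$ for $t=\sum_i\gamma_i$.

Take $\rho$ and $D=D(\rho)$ from Lemma 2, and $z$ from Lemma 3. Define
$$\tilde x_i=\min\Big\{x_i,\frac{\rho\gamma_i}{1-\gamma_i}\Big\},\qquad R=\sum_iz_i\tilde x_i.$$
Then $D=\sum_i(1-\gamma_i)(x_i-\tilde x_i)<1$. Since $z_i\le1-\gamma_i$ and $\sum_ix_i<1$,
$$r(t;x)\le R+D,\qquad \sum_i\tilde x_i\le1-D.$$

Put $w=R/(1-D)\in[0,1]$. The function $f$ is convex on $[0,1]$, because its power series has nonnegative coefficients, and $f(0)=0$. Apply Jensen's inequality with weights $\tilde x_i/(1-D)$, placing the remaining weight at zero. With (10), this gives
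$$(1-D)f(w)\le\sum_i\tilde x_if(z_i)\le\rho,$$
that is,
$$R/\rho\le(1-w/2)^2.\tag{12}$$

Suppose that $R+D>2\tau$. Using each of the two upper bounds on $\mu$ in (5), we obtain
$$R>\frac{\rho}{1+\rho},\qquad R>\frac{\rho(2-\tau)}{2+\rho}.$$
These rearrange to
$$\frac R\rho>1-R,\qquad \frac R\rho>1-\frac{R+\tau}2>1-\frac{3R+D}4.$$
Combine each with (12) and substitute $R=w(1-D)$. The first gives $wD<w^2/4$, so $D<w$. The second gives
$$w(1-w)<D(1-3w)\le D(1-w)\le w(1-w),$$
a contradiction. Hence $r(t;x)\le R+D\le2\tau$. ∎

## 6. An irregular scheme and the proof of Theorem 2

The scheme XORs entire Maddah-Ali–Niesen transmissions [9] with data that has a higher replication factor. Related piggybacking appears in [6], and coding across replication levels appears in [10].

Fix integers $b\ge2$ and $M,s\ge1$, and put $m=b^2-1$. Take $m$ *large* caches with $M$ users each and $s$ *small* caches with one user each. Any $N\ge K$ is allowed. Put
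$$\alpha=\frac{M}{M+s(b-1)},\qquad \beta=\frac{b-1}{M+s(b-1)},$$
so that $\alpha+s\beta=1$.

**Placement.** Split each file $W_n$ into a part $W_n^0$ of size $\alpha$ and parts $W_n^1,\dots,W_n^s$ of size $\beta$.

- Store $W_n^0$ in all large caches.
- For $\ell\ge1$, store $W_n^\ell$ in small cache $\ell$. Also split it into equal pieces $W^\ell_{n,A}$, indexed by the $(m-b)$-subsets $A$ of large caches, and store $W^\ell_{n,A}$ in the caches of $A$.

The total memory is
$$t=m\alpha+(m-b+1)s\beta=m-(b-1)s\beta.\tag{13}$$

**Delivery.** Let $d(i,u)$ be the demand of user $u$ of large cache $i$, and let $d(\ell)$ be the demand at small cache $\ell$. For each $\ell\in[s]$, let $Y_\ell$ be the concatenation of the strings
$$\bigoplus_{i\in Q}W^\ell_{d(i,u),\,Q\setminus\{i\}}$$
over all $u\in[M]$ and all $(m-b+1)$-subsets $Q$ of large caches. Its size is
$$M\beta\,\frac{\binom m{m-b+1}}{\binom m{m-b}}=M\beta\,\frac b{m-b+1}=\frac{M\beta}{b-1}=\alpha.$$
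The server sends
$$Y_\ell\oplus W^0_{d(\ell)}\quad(1\le\ell\le s),\qquad W^{\ell'}_{d(\ell)}\oplus W^{\ell}_{d(\ell')}\quad(1\le\ell<\ell'\le s).$$

**Decoding.** A user of a large cache knows part 0 of every file, so it recovers every $Y_\ell$. Each piece that it lacks occurs in an XOR whose other terms it has cached.

The user of small cache $\ell$ knows part $\ell$ of every file. It can therefore compute $Y_\ell$ and recover $W^0_{d(\ell)}$. The pairwise XORs supply its remaining parts.

Consequently, at the budget (13),
$$T^*_{\rm u}(t)\le s\alpha+\binom s2\beta\le s.\tag{14}$$

**Proof of (a).** Take $s=1$, fix $b$, and let $M\to\infty$. Then $t=m-\delta$ with $\delta=(b-1)^2/(M+b-1)\to0$. For this topology,
$$\frac{r_k(\mathbf L)}M\longrightarrow\frac{m-k}{k+1}\quad(0\le k\le m),\qquad r_m(\mathbf L)=\frac M{M+m}\longrightarrow1.$$
Hence
$$r(t)=\delta\,r_{m-1}(\mathbf L)+(1-\delta)\,r_m(\mathbf L)\longrightarrow\frac{(b-1)^2}{b^2-1}+1=\frac{2b}{b+1}.$$
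On the other hand, $T^*(t)\le T^*_{\rm u}(t)\le1$ by (14). Letting $b\to\infty$ and using Theorem 1 proves (a).

The displayed limits also show that $r_0,\dots,r_{m+1}$ is a convex sequence for large $M$. So memory sharing between nonconsecutive budgets does not improve $r(t)$ in these examples.

**Proof of (b).** Take $b\ge3$ and $M=s(b-1)(b-2)$. Then $s\beta=1/(b-1)$, so $t=m-1$ is an integer.

For $b=5$ and $s=1$, we get $m=24$, $M=12$, $t=23$ and load $\alpha=3/4$. By (1),
$$T^*_{\rm reg}(23)=\frac{12^{24}+24\cdot12^{23}}{24\cdot12^{23}+276\cdot12^{22}}=\frac{36}{47}.$$

For general $b$ and $s$, (1) and (14) give
$$\frac{T^*_{\rm reg}(m-1)}{T^*_{\rm u}(m-1)}\ge\frac{e_m(\mathbf L)}{s\,e_{m-1}(\mathbf L)}=\frac{\sum_{j=0}^s\binom sj\binom mjM^{-j}}{s\sum_{j=0}^s\binom sj\binom m{j+1}M^{-j-1}}.$$
First let $b\to\infty$, so that $\binom mjM^{-j}\to s^{-j}/j!$. Then let $s\to\infty$. Since $\binom sjs^{-j}\le1/j!$, dominated convergence gives the limit
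$$\frac{\sum_{j\ge0}1/(j!)^2}{\sum_{j\ge0}1/(j!\,(j+1)!)}=\frac{2.2795\ldots}{1.5906\ldots}>1.43.\qquad∎$$

## 7. Proof of Theorem 3

For $\rho>0$, put $G(\rho)=\sum_iL_i/(L_i+\rho)$. Apply Lemma 3 with cache sizes $L_i/(L_i+\rho)$. Since $f(z)\ge z$, it gives
$$r(G(\rho))\le\rho.\tag{15}$$

Let $(\gamma,T)$ be achievable with uncoded placement, where $T>0$ and $\sum_i\gamma_i\le t$. Let $\mathcal S$ be the set of caches storing a uniformly random library bit. Pass to a subsequence of codes along which its law converges. In the limit, $\Pr(i\in\mathcal S)\le\gamma_i$.

For uncoded placement, the conditional entropies in (3) count uncached bits. Averaging over $\pi$ therefore gives the usual index-coding bound [1, Lemma 2]:
$$T\ge\sum_jL_{i_j}\Pr\big(\mathcal S\cap\{i_1,\dots,i_j\}=\emptyset\big)\tag{16}$$
for every sequence of distinct caches.

Let $C$ be a set of caches with $L_i\le\ell$ for all $i\in C$. Write $L(C)$ and $\gamma(C)$ for sums over $C$, and put $J=|\mathcal S\cap C|$. In a random ordering of $C$, a given element outside $\mathcal S$ precedes all of $\mathcal S\cap C$ with probability $1/(J+1)$. Averaging (16) and applying Jensen's inequality gives
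$$T\ge\mathbb E\,\frac{L(C)-\ell J}{J+1}\ge\frac{L(C)+\ell}{\gamma(C)+1}-\ell,$$
and hence
$$\gamma(C)\ge\frac{L(C)-T}{\ell+T}.\tag{17}$$

Put $\rho=(1+\varepsilon)T$ and $n=\lceil(1+\varepsilon)/\varepsilon^2\rceil$. For $1\le j\le n$, let
$$C_j=\{i:(j-1)\varepsilon T<L_i\le j\varepsilon T\}.$$
Use (17) with $\ell=j\varepsilon T$. Since $\ell+T\le L_i+\rho$ for $i\in C_j$,
$$\gamma(C_j)\ge\sum_{i\in C_j}\frac{L_i}{L_i+\rho}-\frac1{1+j\varepsilon}.$$
Every remaining cache has $L_i>\rho/\varepsilon$. For such a cache, (16) gives
$$\gamma_i\ge1-\frac T{L_i}\ge\frac{L_i}{L_i+\rho}.$$
Moreover, $\sum_{j\le n}(1+j\varepsilon)^{-1}\le\varepsilon^{-1}\ln(1+n\varepsilon)\le c_\varepsilon$. Summing over all caches yields
$$t+c_\varepsilon\ge G(\rho).\tag{18}$$
By (15), $r(t+c_\varepsilon)\le\rho$. This is the first bound.

For the second, put $r=r(t)>0$. We have $t\le G(r)$. Otherwise $t\ge G(\rho')$ for some $\rho'<r$, and (15) would give $r(t)\le\rho'$. Since $G$ is convex and $\nu=-rG'(r)$, (18) implies
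$$c_\varepsilon\ge G(\rho)-G(r)\ge\nu\,(1-\rho/r).$$
This is the second bound. Taking $\varepsilon=\sqrt{(\ln\nu)/\nu}$ gives the asymptotic statement. ∎

**Example.** Suppose that $\max_iL_i\le\kappa\min_iL_i$ and that $t$ is an integer. By monotonicity of $r_t$, each $r(t)/L_i$ is within a factor $\kappa$ of $(\Lambda-t)/(t+1)$. Hence
$$\nu\ge\frac{\Lambda(t+1)(\Lambda-t)}{\kappa(\Lambda+1)^2}.$$
For bounded $\kappa$, it follows that $T^*_{\rm u}(t)/r(t)\to1$ whenever $t\to\infty$ and $\Lambda-t\to\infty$.

## 8. Proof of Theorem 4

**Achievability.** We follow [4]. Split each file into parts of size $q_A$, and store part $A$ in the caches of $A$. For each nonempty $Q$ and each $i\in Q$, concatenate the parts $Q\setminus\{i\}$ of the $L_i$ files requested at cache $i$. Send the XOR of these $|Q|$ strings, padded with zeros. Each cache in $Q$ knows all the other strings, so all users decode. The load is $T_{\rm ind}$.

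**Converse.** Let $(x,\gamma,\tau)$ be admissible, and let $V$ be $T_{\rm ind}$ with $x$ in place of $\mathbf L$. Since $x_iq_{Q\setminus\{i\}}=\rho_iq_Q$,
$$V=\sum_{Q\ne\emptyset}q_Q\max_{i\in Q}\rho_i=\int_0^\infty\Big(1-\prod_{i:\rho_i>u}(1-\gamma_i)\Big)\,du.$$
Take $\rho,\sigma,D$ from Lemma 2, and split the integral at $\rho$, as in threshold proofs of prophet inequalities. By the union bound, the part over $(\rho,\infty)$ is at most $D$.

For the other part, put $g(u)=\sum_{i:\rho_i>u}x_i/\rho_i$. Then $\int_0^\infty g=\sum_ix_i\le1$. Since $1-\gamma_i=(1+x_i/\rho_i)^{-1}\ge e^{-x_i/\rho_i}$, the integrand is at most $1-e^{-g(u)}$. Jensen's inequality on $(0,\rho)$ gives
$$V\le D+\phi,\qquad \phi=\rho\,(1-e^{-1/\rho})\le\rho.\tag{19}$$
By (5),
$$2\tau\ge D+\sigma(1-\tau/2).\tag{20}$$
Therefore
$$\frac V\tau\le\Big(2+\frac\sigma2\Big)\frac{D+\phi}{D+\sigma}\le\max\Big\{2+\frac\sigma2,\ \Big(2+\frac{3\rho}2\Big)(1-e^{-1/\rho})\Big\}.$$
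The first entry is at most $5/2$. With $u=1/\rho$, the second is at most $5/2$ exactly when $(3-u)e^u\le3+4u$. This is trivial for $u\ge3$. For $u\le3$ it follows from
$$(3-u)e^u=\sum_{j\ge0}\frac{3-j}{j!}u^j\le3+2u+\frac{u^2}2\le3+4u.$$

For the other bound, (20) gives $\sigma(1-\tau/2)\le2\tau$. Using $\sigma=\rho(1-\sigma/2)$, we get
$$\sigma(1-\tau/2)=\rho\Big(1-\frac\tau2-\frac{\sigma(1-\tau/2)}2\Big)\ge\rho\Big(1-\frac{3\tau}2\Big).$$
If $\tau\le2/3$, then (19) and (20) imply $2\tau\ge(1-3\tau/2)V$. If $\tau>2/3$, this inequality is trivial. Rearranging gives $V\le(2+3V/2)\tau$.

**Sharpness of the limiting constant.** Take $\mathbf L=(M,1)$ and $\gamma=(M,1)/(M+1)$. The scheme of [1] with $t=1$ uses these sizes, so $T^*_\gamma\le M/(M+1)$ for every $N\ge K$. However,
$$T_{\rm ind}=\frac M{M+1}+\frac{M^2}{(M+1)^2}\longrightarrow2\qquad(M\to\infty).\qquad∎$$
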